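# A parity proof of the Dousse–Lovejoy refinement of Primc's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Dousse–Lovejoy refinement of Primc's partition identity in half a page. The proof compares Primc's partitions with those in which every difference exceeds its minimum by an even amount, and the latter can be counted by inspection. No recurrence, $q$-difference equation or $q$-series identity is used. The argument also gives an explicit bijection that preserves every statistic in the theorem. We then give short proofs of the other two identities in Dousse's *The method of weighted words revisited*.

## 1. Introduction

Write $(z;q)_n=\prod_{0\le j<n}(1-zq^j)$ for $0\le n\le\infty$. All series are formal.

Let $M$ be a matrix of non-negative integers indexed by a finite set of colours. An *$M$-partition* is a finite sequence of positive integers $\lambda_1,\dots,\lambda_s$, with colours $x_1,\dots,x_s$, such that
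$$\lambda_i-\lambda_{i+1}\ge M(x_i,x_{i+1})\qquad(1\le i<s).$$
Its size is $|\lambda|=\sum\lambda_i$. We write $k_x$ for a part $k$ of colour $x$. Primc's matrix is
$$B=\begin{array}{c|cccc} &a&b&c&d\\\hline a&2&1&2&2\\ b&1&0&1&1\\ c&0&1&0&2\\ d&0&1&0&2\end{array}$$
It has no zero above the diagonal, so a $B$-partition is automatically non-increasing for the order $1_a<1_b<1_c<1_d<2_a<\cdots$.

The main theorem is Theorem 7 of [D1], proved in full in [DL].

**Theorem 1 (Dousse–Lovejoy).** *Let $A(n;k,\ell,m)$ be the number of $B$-partitions of size $n$ with $k$ parts coloured $a$, $\ell$ parts coloured $c$ and $m$ parts coloured $d$. Then*
$$\sum_{n,k,\ell,m\ge0}A(n;k,\ell,m)\,q^na^kc^\ell d^m=\frac{(-aq;q^2)_\infty(-dq;q^2)_\infty}{(q;q)_\infty\,(cq;q^2)_\infty}.$$

### Previous work

Primc [P] found the specialisation $(q,a,c,d)\mapsto(q^2,q^{-1},1,q)$ through crystal base theory. In that case the product is $1/(q;q)_\infty$.

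The simplest earlier proof of Theorem 1 that I know is that of Dousse and Lovejoy [DL]. They reduce four coupled recurrences to one of order three and convert it into a $q$-difference equation of order two. They solve this by a change of unknown function, and pass to the limit with Appell's comparison theorem. They also sketch a second way, due to their referee, of solving the same recurrence.

Dousse [D4] extended this computation to a finite formula that also records the colour $b$. She also gave a bijection relating Primc's partitions to Capparelli's. Composed with the bijection of Alladi, Andrews and Gordon [AAG], it proves the case $c=1$ of Theorem 1 bijectively, but it loses the number of $c$-parts. Dousse and Konan [DK1] generalised Primc's identity to $n^2$ colours, under a specialisation of the colour variables that for $n=2$ reads $c=ad=1$.

### What is new

1. **A proof of Theorem 1 by a parity argument (Section 2).** That section is complete in itself and relies on no other result.
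2. **A direct bijection for the full theorem (Section 3).** It preserves the entire sequence of colours other than $b$, and it applies to a family of matrices with any number of colours.
3. **Short proofs of Theorems 4 and 9 of [D1] (Sections 4 and 5).** These are the other two non-dilated identities presented there. These sections are not needed for Theorem 1.

Separating a partition into a minimal partition and a free remainder is classical. It goes back to MacMahon and underlies the method of Alladi and Gordon [AG]. The form used in Step 1 below is essentially [DK2, Proposition 3.6]. Partitions with no remainder have been studied through insertion bijections by Konan [K3] and by Dombos and Jang [DJ]. The latter authors observe, for a related $3\times3$ matrix, that the even parts of such a partition are the ones coloured $b$.

The new idea is to restrict the remainder to even values instead of setting it to zero. The difference conditions between unequal parts then hold automatically.

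## 2. Proof of Theorem 1

Let $P$ be the left side of Theorem 1. All generating functions in this section use the same weights as $P$.

**Step 1: slacks.** Append infinitely many parts $0_b$ to each $B$-partition. We have $B(b,b)=0$, and $B(x,b)=1$ for $x\ne b$. So the $B$-partitions become exactly the infinite sequences of coloured integers that are eventually $0_b$ and whose *slacks*
$$g_i=\lambda_i-\lambda_{i+1}-B(x_i,x_{i+1})\qquad(i\ge1)$$
are all non-negative.

Such a sequence is determined by its colours $x_i$ and its slacks $g_i\ge0$. These can be chosen freely and independently, provided that $x_i=b$ and $g_i=0$ for all large $i$. Moreover,
$$|\lambda|=\sum_{i\ge1}i(\lambda_i-\lambda_{i+1})=\sum_{i\ge1}i\,B(x_i,x_{i+1})+\sum_{i\ge1}i\,g_i .$$
Let $F$ count the $B$-partitions whose slacks are all zero, and let $E$ count those whose slacks are all even. Summing over the slacks gives
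$$P=\frac{F}{(q;q)_\infty},\qquad E=\frac{F}{(q^2;q^2)_\infty}.\tag{1}$$

**Step 2: parity.** Put $\pi(b)=0$, and $\pi(x)=1$ for $x\ne b$. The matrix shows that $B(x,y)\equiv\pi(x)-\pi(y)\pmod 2$. Hence
$$g_i\equiv\bigl(\lambda_i-\pi(x_i)\bigr)-\bigl(\lambda_{i+1}-\pi(x_{i+1})\bigr)\pmod 2 .$$
Also $\lambda_i-\pi(x_i)=0$ for large $i$. Therefore all slacks are even if and only if the $b$-parts are even and all other parts are odd.

**Step 3: counting.** Consider any non-increasing sequence with these parities. If $\lambda_i>\lambda_{i+1}$, then $g_i$ is even and $g_i\ge1-2$, so $g_i\ge0$ automatically. Thus only equal parts constrain one another, and the parts of each size can be chosen independently.

The zeros of $B$ are at $(b,b)$, $(d,c)$, $(d,a)$, $(c,c)$ and $(c,a)$. So an even size $k$ contributes any number of parts $k_b$. An odd size $k$ contributes at most one $k_d$, then any number of $k_c$, then at most one $k_a$. Hence
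$$E=\frac1{(q^2;q^2)_\infty}\prod_{k\ \mathrm{odd}}\frac{(1+aq^k)(1+dq^k)}{1-cq^k}.$$
By the second equation in (1), $F$ is the product over odd $k$. The first equation in (1) is then Theorem 1. ∎

## 3. The bijection

**Theorem 2.** *Let $X$ be a finite set of colours not containing $b$. Let $M$ be a matrix indexed by $X\cup\{b\}$ such that*
$$M(b,b)=0,\qquad M(x,b)=M(b,x)=1,\qquad M(x,y)\in\{0,2\}\qquad(x,y\in X).$$
*There is an explicit bijection from $M$-partitions $\lambda$ to pairs $(\mu,\nu)$, where $\mu$ is an $M$-partition into odd parts with colours in $X$, and $\nu$ is an ordinary partition. It satisfies $|\lambda|=|\mu|+|\nu|$, and the colour sequence of $\mu$ is that of $\lambda$ with the $b$'s deleted.*

For $M=B$, these pairs are the objects counted by the product in Theorem 1.

*Proof.* Until it lists the zeros of $B$, Section 2 uses only the stated properties of the matrix. So those arguments apply to $M$. The map has three stages.

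1. Let $I=\{i:g_i\text{ is odd}\}$. For each $i\in I$, subtract $1$ from each of $\lambda_1,\dots,\lambda_i$. This lowers $g_i$ by one and changes no other slack and no colour. Call the result $\lambda'$. By Step 1, $\lambda\mapsto(\lambda',I)$ is a bijection onto pairs consisting of an $M$-partition with even slacks and a finite set of positive integers. Also $|\lambda|=|\lambda'|+\sum_{i\in I}i$.
2. Let $\mu$ consist of the odd parts of $\lambda'$. By Steps 2 and 3, $\lambda'$ is the union of an arbitrary $\mu$ of the stated kind and an arbitrary partition into even parts coloured $b$.
3. Let $\nu$ consist of the elements of $I$, together with two parts $k$ for each positive part $(2k)_b$ of $\lambda'$. Every ordinary partition arises exactly once, because $I$ is its set of parts of odd multiplicity. ∎

**Example.** The $B$-partition $\lambda=(7_d,7_a,5_b,4_c,3_c,3_a,1_b)$ of $30$ has slacks $0,1,0,1,0,1,1,0,0,\dots$. Thus $I=\{2,4,6,7\}$ and $\lambda'=(3_d,3_a,2_b,1_c,1_c,1_a)$. Its image is
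$$\mu=(3_d,3_a,1_c,1_c,1_a),\qquad \nu=(7,6,4,2,1,1),$$
of sizes $9$ and $21$.

## 4. The refinement of Siladić's theorem

Here the colours are $a,b,ab,a^2,b^2$. The colours $a^2$ and $b^2$ occur only on odd parts, and a part $1$ must have colour $a$ or $b$. The minimal differences are as follows, with the row determined by the larger part:
$$\begin{array}{c|ccccc} &a&b&ab&a^2&b^2\\\hline a_{\rm odd}&2&2&1&2&2\\ a_{\rm even}&2&2&2&3&3\\ b_{\rm odd}&1&2&1&2&2\\ b_{\rm even}&1&2&1&1&3\\ ab_{\rm odd}&2&3&2&2&3\\ ab_{\rm even}&2&2&2&3&3\\ a^2&3&3&3&4&4\\ b^2&2&3&2&2&4\end{array}$$
Give a partition the weight $q^{|\lambda|}$ times the product of its colours.

**Theorem 3 (Dousse; [D1, Theorem 4]).** *These partitions have generating function $(-aq;q)_\infty(-bq;q)_\infty$.*

The wording of [D1] allows a part $1$ only in colour $a$. This is a misprint, since the coefficient of $q$ in the product is $a+b$.

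Dousse [D2] proved the theorem by recurrences. Konan [K1, K2] proved it bijectively, by pairing parts and then repeatedly crossing them, in a variant of Bressoud's algorithm. We use his description of the difference conditions and the same pairing idea. Once the minimal partition is subtracted, a single merge of two sorted lists replaces the crossings.

*Proof.* Write the colours $a^2$, $b^2$, $ab_{\rm odd}$, $ab_{\rm even}$ as the words $aa$, $bb$, $ab$, $ba$. For $x,y\in\{a,b\}$, put $\epsilon(b,a)=0$ and $\epsilon(x,y)=1$ otherwise. The allowed parts of colour $xy$ are then the integers $2k+\epsilon(x,y)$ with $k\ge1$. Given the parities of the parts, the table is equivalent to
$$\begin{array}{c|cccccc} &a&b&aa&ab&ba&bb\\\hline a&2&2&2&2&1&2\\ b&1&2&1&1&1&2\\ aa&3&3&4&4&3&4\\ ab&2&3&2&2&3&4\\ ba&2&2&3&3&2&3\\ bb&2&3&2&2&3&4\end{array}$$
whose entries are
$$\begin{aligned}(x,y)&:\ \epsilon(x,y)+1, & (xy,z)&:\ \epsilon(x,y)+\epsilon(y,z)+1,\\ (x,yz)&:\ \epsilon(x,y)+\epsilon(y,z), & (xy,zw)&:\ \epsilon(x,y)+2\epsilon(y,z)+\epsilon(z,w).\end{aligned}\tag{2}$$

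Fix a non-empty word $x_1\cdots x_n$ in $a,b$, and put $e_i=1+\sum_{h=i}^{n-1}\epsilon(x_h,x_{h+1})$. Thus $e_n=1$ and $e_i-e_{i+1}\in\{0,1\}$. We compare the two sides one word at a time.

*The product side.* The product counts finite subsets of $\{1_a<1_b<2_a<2_b<\cdots\}$. Listed in decreasing order, those with colour word $x_1\cdots x_n$ have parts $e_i+\nu_i$, where $\nu_1\ge\dots\ge\nu_n\ge0$. Pair off equal entries of $\nu$ as far as possible. Let the $t_k$ be the values of the pairs and the $m_j$ the leftover entries. This identifies the sequences $\nu$ with the pairs of lists
$$m_1>\dots>m_p\ge0,\qquad t_1\ge\dots\ge t_r\ge0,\qquad p+2r=n.\tag{3}$$
The size is $\sum e_i+\sum m_j+2\sum t_k$.

*The difference side.* Take a partition whose colours concatenate to $x_1\cdots x_n$. Write a part occupying position $i$ of the word as $e_i+m$. Write a part occupying positions $i,i+1$ as $e_i+e_{i+1}+2t$. The integer labels form a shuffle of two lists $m_1,\dots,m_p$ and $t_1,\dots,t_r$, and the size is again $\sum e_i+\sum m_j+2\sum t_k$.

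If $m_j$ and $t_k$ are adjacent, in either order, the middle one of their three positions is $j+2k-1$. Put
$$f(j,k)=m_j-2t_k-e_{j+2k-1}.$$
By (2), the conditions on the partition become:

- adjacent $m$'s decrease strictly, and adjacent $t$'s decrease weakly;
- $f(j,k)\ge0$ if $m_j$ immediately precedes $t_k$;
- $f(j,k)<0$ if $t_k$ immediately precedes $m_j$;
- the last label is non-negative.

The last condition says that the last part is allowed. Earlier parts are then at least $2$, so they are allowed too. Call a shuffle *valid* if it meets these four conditions. It remains to prove two claims.

*Claim 1: the lists of a valid shuffle satisfy (3).* A stretch $m_j,t_k,\dots,t_l,m_{j+1}$ gives
$$m_j\ge2t_k+e_{j+2k-1}\ge2t_l+e_{j+2l}>m_{j+1}.$$
A stretch $t_k,m_j,\dots,m_l$ gives
$$2t_k>m_j-e_{j+2k-1}\ge m_l-e_{l+2k-1}.$$
If $t_{k+1}$ comes next, the right side is at least $2t_{k+1}+e_{l+2k+1}-e_{l+2k-1}\ge2t_{k+1}-2$, so $t_k\ge t_{k+1}$. If $m_l$ is the last label, the right side is at least $-e_{n-1}\ge-2$, so $t_k\ge0$. Thus both lists are sorted and all $t_k\ge0$. Finally, $m_p$ is either last or followed by some $t_k$, and in both cases $m_p\ge0$.

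*Claim 2: lists satisfying (3) have exactly one valid shuffle.* Merge them as follows. When the first unused labels are $m_j$ and $t_k$, take $m_j$ if $f(j,k)\ge0$, and take $t_k$ otherwise. When one list is exhausted, append the rest of the other. The result is valid.

These choices are forced, because by (3) the function $f$ is non-increasing in $j$ and non-decreasing in $k$. Indeed, if a valid shuffle takes $m_j$ next, then $t_k$ immediately follows some $m_l$ with $l\ge j$, so $f(j,k)\ge f(l,k)\ge0$. If it takes $t_k$ next, then $m_j$ immediately follows some $t_l$ with $l\ge k$, so $f(j,k)\le f(j,l)<0$. ∎

## 5. The theorem on coloured overpartitions

Here the colours are the non-empty subsets $S\subseteq\{1,\dots,r\}$, and $y_S=\prod_{k\in S}y_k$. Consider sequences $\lambda_1,\dots,\lambda_s$ of non-negative integers, with colours $S_1,\dots,S_s$, in which each part may be overlined. Let $\chi_i=1$ if $\lambda_i$ is overlined, and let $\delta_i=1$ if $\max S_i<\min S_{i+1}$. Otherwise these numbers are $0$. We require
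$$\lambda_i-\lambda_{i+1}\ge|S_{i+1}|+\chi_{i+1}-1+\delta_i\qquad(1\le i<s).$$
Among equal parts, this forces the colours to be non-increasing in the binary order of [D1], and allows only the first part to be overlined. So these sequences are exactly the overpartitions of [D1, Theorem 9].

Give such a sequence the weight $q^{|\lambda|}z^{\kappa}y_{S_1}\cdots y_{S_s}$, where $\kappa$ is the number of non-overlined parts.

**Theorem 4 (Dousse; [D1, Theorem 9]).** *These overpartitions have generating function*
$$\prod_{k=1}^r\frac{(-y_k;q)_\infty}{(zy_k;q)_\infty},$$
*which is the generating function for overpartitions into non-negative parts in $r$ colours.*

Corteel and Lovejoy [CL] proved the case $z=0$ bijectively, and Dousse [D3] proved the general case by $q$-difference equations.

We use two standard facts about Gaussian binomial coefficients. First, ${L\brack n}$ is the generating function for sequences $0\le h_1\le\dots\le h_n\le L-n$, counted by their sum. Second, they satisfy Pascal's rule ${L+1\brack n}={L\brack n-1}+q^n{L\brack n}$.

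*Proof.* Fix the colours $S_1,\dots,S_s$. As in Step 1 of Section 2, summing over the slacks and the last part gives a factor $1/(q;q)_s$. Summing over the overlines gives $\prod_{j=1}^s(z+q^{j-1})$. So these colours contribute
$$y_{S_1}\cdots y_{S_s}\,\frac{\prod_{j=1}^{s}(z+q^{j-1})}{(q;q)_s}\;q^{\sum_j(j-1)(|S_j|-1)+\sum_{j<s}j\delta_j}.$$

On each side of the theorem, the coefficient of a monomial in the $y_k$ is a polynomial in $z$. It therefore suffices to treat $z=-q^N$ for every $N\ge1$. The product becomes $\prod_k(-y_k;q)_N$, and the contribution above becomes
$$y_{S_1}\cdots y_{S_s}{N\brack s}\,q^{\sum_j(j-1)|S_j|+\sum_{j<s}j\delta_j}.\tag{4}$$

Again we compare the two sides one word at a time. Fix a non-empty word $u=u_1\cdots u_n$ in $\{1,\dots,r\}$. Call $h<n$ an *ascent* if $u_h<u_{h+1}$, and a *descent* otherwise. Let $\alpha_i$ be the number of ascents $h\ge i$. Let $\sigma_i$ be the sum of $n-h$ over the descents $h\ge i$. We omit the common factor $y_{u_1}\cdots y_{u_n}$.

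*The product side.* The product counts sets of pairs $(h,k)$ with $0\le h<N$, where a pair has weight $y_kq^h$. List a set in increasing lexicographic order. The sets whose second coordinates spell $u$ correspond to sequences $0\le h_1\le\dots\le h_n<N$ that increase strictly at each descent. Subtracting the forced increases shows that they contribute
$$q^{\sigma_1}{N+\alpha_1\brack n}.\tag{5}$$

*The difference side.* Write each $S_j$ in increasing order and concatenate. The colour sequences that give $u$ are the ways of cutting $u$ into blocks, with a cut at every descent and at any chosen set of ascents. In (4), each letter of block $j$ contributes $q^{j-1}$, and the $j$th cut contributes $q^j$ if it is at an ascent.

Suppose that $u_i$ lies in block $j$. Let $V_i(j)$ be the total contribution of the later letters, the later cuts and the binomial coefficient, summed over all ways to continue. Then $V_n(j)={N\brack j}$, and for $i<n$,
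$$V_i(j)=\begin{cases}q^{j}\,V_{i+1}(j+1)&\text{if $i$ is a descent},\\[2pt] q^{j-1}V_{i+1}(j)+q^{2j}\,V_{i+1}(j+1)&\text{if $i$ is an ascent}.\end{cases}$$
Downward induction on $i$ gives
$$V_i(j)=q^{(n-i)(j-1)+\sigma_i}{N+\alpha_i\brack j+n-i}.$$
At a descent, the inductive step is the equality $\sigma_i=\sigma_{i+1}+n-i$. At an ascent, it is Pascal's rule in the form
$${N+\alpha_{i+1}\brack j+n-i-1}+q^{\,j+n-i}{N+\alpha_{i+1}\brack j+n-i}={N+\alpha_{i+1}+1\brack j+n-i}.$$
The total contribution of $u$ is $V_1(1)$, which equals (5). ∎
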